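\documentclass[abstract=on,11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\im}{\mathrm{im}}

\title{Tits systems with non-crystallographic Weyl groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

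\begin{document}
\maketitle

\begin{abstract}
We prove that a Coxeter group of finite rank is the Weyl group of a Tits system if and only if its diagram contains no $H_3$, provided the diagram avoids one configuration involving two orthogonal non-crystallographic edges. This decides the question for all Coxeter groups of rank at most $4$, all those of dimension at most $3$ and all even ones.
\end{abstract}

\section{Introduction}

In \cite{Ti77} Tits determined the finite Coxeter groups which are Weyl groups of Tits systems, or BN-pairs. They are those whose diagram contains no $H_3$. The dihedral groups are realised by a free construction of generalised polygons, and a model-theoretic construction was later given by Tent \cite{Te00}. For infinite Coxeter groups the corresponding question is open. The obstruction $H_3$ persists, because there is no thick building of this type. Ronan and Tits \cite{RT87} showed that nothing else obstructs the existence of a thick building, but their construction does not provide a strongly transitive group.

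The main source of Tits systems with infinite Weyl group is Kac-Moody theory. It yields all diagrams with labels in $\{2,3,4,6,\infty\}$ (cf.\ \cite{MT72,Ti87}), and twisting adds certain diagrams with the label $8$ (cf.\ \cite{He90}). These groups act on twin buildings, which restricts the labels. Indeed, in a thick irreducible $2$-spherical twin building of rank at least $3$ the irreducible rank $2$ residues are Moufang \cite{Ro00}, so only the labels $2,3,4,6,8$ occur \cite{TW02}. We know of no earlier Tits system of irreducible $2$-spherical type and rank at least $3$ involving any other label.

Let $(W,S)$ be a Coxeter system. We call a pair $\{s,t\}\subseteq S$ \emph{non-crystallographic} if $m_{st}\notin\{2,3,4,6,\infty\}$. A \emph{bridge} is an irreducible $2$-spherical subset of $S$ which contains exactly two non-crystallographic pairs, these two being orthogonal to each other. Our main result is the following (cf.\ Corollary \ref{cor:main}):

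\medskip\noindent
\textbf{Theorem A:} Let $(W,S)$ be a Coxeter system of finite rank without bridges. Then the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $(W,S)$ is the Weyl group of a Tits system.
\item No subset of $S$ is of type $H_3$.
\end{enumerate}

A slightly more general form of the theorem gives a complete answer for several natural classes (cf.\ Corollary \ref{cor:classes}):

\medskip\noindent
\textbf{Corollary B:} Conditions (i) and (ii) are equivalent for each Coxeter system of finite rank with one of the following properties:
\begin{enumerate}[label=(\alph*)]
\item The rank is at most $4$.
\item Every spherical subset has at most $3$ elements, as for reflection groups of hyperbolic $2$-space and $3$-space.
\item Every $2$-spherical subset is spherical.
\item No label is equal to $3$.
\end{enumerate}
In particular, every even Coxeter group of finite rank and every hyperbolic triangle group is the Weyl group of a Tits system.

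\medskip
Our starting point is Bischof's method for integrating $3$-spherical Moufang foundations \cite{Bi23}. He assembles a building from a blueprint in the sense of \cite{RT87} and moves elements of the local groups through its chambers one letter at a time. Each consistency check then takes place in a spherical residue, where a known group is available, and the global group is recovered from its action. We use this scheme in a situation where some rank $2$ residues cannot be Moufang. To a spherical subset $J$ we attach a group $\Pi_J$. It is a quotient of a parabolic subgroup of a Kac-Moody group, and it forgets the data which need not be carried across a non-crystallographic edge. A \emph{framing} of a building assigns transition elements in $\Pi_J$ to pairs of chambers in a $J$-residue. The groups $\Pi_J$ are small enough that apartments have no invariants (cf.\ Theorem \ref{thm:apartment}):

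\medskip\noindent
\textbf{Theorem C:} Every framing of an apartment is equivalent to the standard one.

\medskip
They are also large enough to control the spherical residues of higher rank. This allows us to glue framed buildings (cf.\ Corollary \ref{cor:amalgam}):

\medskip\noindent
\textbf{Corollary D:} Fully framed buildings can be amalgamated over apartments and over fully framed sub-buildings.

\medskip
A back-and-forth argument in the style of Fra\"iss\'e and J\'onsson \cite{Jo60} then produces a thick building with a strongly transitive automorphism group.

\medskip\noindent
\textbf{Remarks:}

\smallskip\noindent
$1.$ We do not settle the question for all Coxeter systems. The smallest cases left open have rank $5$, for instance the linear diagram with labels $7,3,3,7$. The absence of bridges is used only in Lemma \ref{lem:lift}.

\smallskip\noindent
$2.$ Theorem A covers diagrams in which free and algebraic residues meet. For the linear diagram with labels $7,3,3$ we obtain a strongly transitive building which has both generalised heptagons and projective $3$-spaces as residues.

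\smallskip\noindent
$3.$ Our buildings are not locally finite. By the theorem of Feit and Higman this is unavoidable when a finite label lies outside $\{2,3,4,6,8\}$.

\section{Preliminaries}

\begin{convention}
Throughout, $(W,S)$ is a Coxeter system of finite rank. All fields are algebraically closed and of characteristic $0$.
\end{convention}

\subsection*{Coxeter systems}

For $J\subseteq S$ we put $W_J:=\langle J\rangle$. The set $J$ is \emph{spherical} if $W_J$ is finite, and then $r_J$ denotes the longest element. It is \emph{$2$-spherical} if all its labels are finite, and \emph{irreducible} if its diagram is connected. Subsets $I,J$ are \emph{orthogonal} if $m_{st}=2$ for all $s\in I$ and $t\in J$.

We write $v\le w$ if $\ell(w)=\ell(v)+\ell(v^{-1}w)$. We put $D(w):=\{s\in S\mid ws<w\}$, and $w^J$ denotes the shortest element of $wW_J$. The set $D(w)$ is spherical, and $w=w^Jr_J$ for $J\subseteq D(w)$. If $s,t\in D(w)$ and $v\le ws$, $v\le wt$, then $v\le w^{\{s,t\}}$. By Tits' solution of the word problem, a word representing $1$ can be reduced to the empty word by braid moves and deletions of subwords $ss$. For these facts see \cite[Ch.~2]{AB08}.

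\subsection*{Buildings}

A building is a set of chambers with a Weyl distance, and we view $W$ as the thin building of type $(W,S)$. A \emph{sub-building} is a subset which is a building of the same type for the restricted distance. A map between buildings of the same type is an isometry if it sends distinct $s$-adjacent chambers to distinct $s$-adjacent chambers for all $s$. A generalised polygon is also viewed as a bipartite graph whose edges are the chambers.

\begin{theorem}\label{thm:facts}
\begin{enumerate}[label=(\alph*)]
\item There is no thick building of type $H_3$.
\item Let $C$ be a connected chamber system over $S$ whose $\{s,t\}$-residues are generalised $m_{st}$-gons, and let $c\in C$. Assume that any two galleries of reduced type from $c$ to the same chamber determine the same element of $W$. Then $C$ is a building.
\item Let $\Delta$ be a thick building of type $(W,S)$, let $G\le\Aut(\Delta)$ and let $\Sigma$ be an apartment. Assume that the stabiliser of $\Sigma$ is transitive on $\Sigma$ and that any two chambers lie in a $G$-translate of $\Sigma$. Then $G$ has a Tits system with Weyl group $(W,S)$. Conversely, every Tits system has a thick building of its type.
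\end{enumerate}
\end{theorem}
\begin{proof}
See \cite{Ti77} for (a), \cite[Theorem 4.2]{Ro89} for (b) and \cite[Theorem 6.56]{AB08} for (c).
\end{proof}

\begin{lemma}\label{lem:free}
Let $3\le m<\infty$ and let $\kappa$ be an infinite cardinal. A connected bipartite graph of girth at least $2m$ with at most $\kappa$ vertices is a subgraph of a generalised $m$-gon all of whose valencies are $\kappa$.
\end{lemma}
\begin{proof}
This is the free completion of \cite{Ti77}. Alternately attach $\kappa$ pendant edges to every vertex, and join every two vertices at distance $m+1$ by a new path of length $m-1$. Both operations keep the girth at least $2m$. The union of the resulting sequence has diameter $m$.
\end{proof}

\subsection*{Free pairs}

Let $\E$ be a set of two-element subsets of $S$, called \emph{free pairs}. We call $\E$ \emph{admissible} if the following hold:
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
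\item If $\{s,t\}$ is free, then $4\le m_{st}\le\infty$. Otherwise $m_{st}\in\{2,3,4,6\}$.
\item No free pair lies in an irreducible spherical subset of rank $3$.
\item There is no irreducible subset containing exactly two free pairs, these two being spherical and orthogonal.
\end{enumerate}

\begin{convention}
Until the end of Section \ref{sec:glue} we fix an admissible set $\E$.
\end{convention}

A subset of $S$ is \emph{tame} if it contains no free pair. For $J\subseteq S$ let $J^\circ$ be the union of the free pairs contained in $J$, and let $J_0:=J\setminus J^\circ$. Let $J^*$ be the set of elements of $S$ which form a free pair with some element of $J$. By (E2), each free pair in a spherical set $J$ is an irreducible component of $J$.

\begin{lemma}\label{lem:descent}
If $D(w)=\{s,t\}$ is a free pair, then $D(ws)=\{t\}$.
\end{lemma}
\begin{proof}
Clearly $t\in D(ws)$ and $s\notin D(ws)$. Suppose that $r\in D(ws)\setminus\{s,t\}$. If $r$ is orthogonal to $\{s,t\}$, then $r\in D(w)$, which is false. So $r$ is joined to $s$ or $t$.

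We use the geometric representation, with simple roots $e_p$ and $(e_p,e_q)=-2\cos(\pi/m_{pq})$. Put $\lambda:=2\cos(\pi/m_{st})\ge\sqrt2$. The vectors
\[
\lambda e_s+e_t,\qquad e_s+\lambda e_t,\qquad(\lambda^2-1)e_s+\lambda e_t,\qquad\lambda e_s+(\lambda^2-1)e_t
\]
are positive roots of $\langle s,t\rangle$ different from $e_s$, so $ws$ makes them negative. If $r$ is joined to both $s$ and $t$, or to one of them with label at least $4$, then one of the first two roots $\gamma$ satisfies $(e_r,\gamma)\le-2$. Otherwise (E2) gives $m_{st}\ge6$. Then $\lambda^2-1\ge2$ and one of the last two roots has this property. In both cases the cone spanned by $e_r$ and $\gamma$ contains infinitely many roots. They are all made negative by $ws$, which is absurd.
\end{proof}

\subsection*{Kac-Moody groups}

We choose a generalised Cartan matrix $A=(a_{st})_{s,t\in S}$ with $a_{st}=0$ for free pairs and $a_{st}a_{ts}=4\cos^2(\pi/m_{st})$ for all other pairs. For tame $I$ the group $W_I$ is a parabolic subgroup of the Weyl group of $A$.

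Let $\Lambda$ be the free abelian group with basis $\omega_s,\eta_s$ ($s\in S$), and let $\alpha_s^\vee,\varepsilon_s$ be the dual basis. Put $\alpha_t:=\eta_t+\sum_sa_{st}\omega_s$, so that $\langle\alpha_t,\alpha_s^\vee\rangle=a_{st}$ and $\langle\alpha_t,\varepsilon_s\rangle=\delta_{st}$. Let $\Phi_+$ be the set of all positive roots of $A$, real or imaginary. The support $\supp\beta\subseteq S$ of a root is connected.

For a field $K$ let $\mathcal G$ be the complete Kac-Moody group over $K$ with torus $T=\Hom(\Lambda,K^\times)$. It is functorial in $K$. We use the following facts (cf.\ \cite[Ch.~6]{Ku02} and \cite[Ch.~8]{Ma18}):
\begin{enumerate}[label=(KM\arabic*),leftmargin=*]
\item $\mathcal G$ has a Tits system with the Weyl group of $A$. Its Borel subgroup is $B=T\ltimes U$, where $U=\exp\prod_{\beta\in\Phi_+}\g_\beta$ carries the Campbell--Hausdorff product. The standard representatives $n_s\in\langle U_{\alpha_s},U_{-\alpha_s}\rangle$ satisfy the braid relations of this Weyl group.
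\item If $\xi$ has no $\alpha_s$-component, then $n_s\exp(\xi)n_s^{-1}=\exp(\Ad(n_s)\xi)$, and $\Ad(n_s)\g_\beta=\g_{s\beta}$. If $J$ is of finite type for $A$, then the parabolic subgroup $P_J$ is the semidirect product of its reductive Levi subgroup with $\exp\prod_{\supp\beta\not\subseteq J}\g_\beta$.
\item An element $\exp\xi\in U$ fixes the chamber $vB$ if and only if $\xi_\beta=0$ whenever $v^{-1}\beta<0$. If $v\alpha_s>0$, then $U_{v\alpha_s}$ is transitive on the other chambers of the $s$-panel of $vB$.
\end{enumerate}
We identify $P_s/B$ with $\PP^1(K)$ so that $B=\infty$, $n_sB=0$ and $T$ acts through $\alpha_s$.

We also need an action of $W$ itself. Put $c_{st}:=-2\cos(\pi/m_{st})$ for free pairs and $c_{st}:=a_{st}$ otherwise. On $\Lambda\otimes\mathbb R$, which has the basis $\alpha_t,\omega_t$, we define
\[
s*\alpha_t:=\alpha_t-c_{st}\alpha_s,\qquad s*\omega_t:=\omega_t-\delta_{st}\alpha_s .
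\]
Let $\hgt$ be the linear form with $\hgt(\alpha_t)=1$ and $\hgt(\omega_t)=0$.

\begin{lemma}\label{lem:star}
This defines an action of $W$, and $\hgt(w*\alpha_s)\ge1$ whenever $ws>w$. Moreover, $s*\chi=s\chi$ if $\chi$ lies in the span of the $\omega_t$ and of the $\alpha_t$ with $t\notin\{s\}^*$.
\end{lemma}
\begin{proof}
If $m_{st}<\infty$, then $st$ acts with order $m_{st}$ on the plane spanned by $\alpha_s,\alpha_t$, and it fixes a complement. This gives the action. Let $ws>w\ne1$. Choose $t\in D(w)$ and write $w=w^{\{s,t\}}u$. A computation in rank $2$ gives $u*\alpha_s=p\alpha_s+q\alpha_t$ with $p,q\ge0$ and $p+q\ge1$. The inequality follows by induction on $\ell(w)$. The last assertion is clear.
\end{proof}

\section{Structure groups and framings}

\subsection*{The groups $\Pi_J$}

Let $J\subseteq S$ be tame or spherical. Let $\Psi_J$ be the set of those $\beta\in\Phi_+$ whose support is tame, disjoint from $J^*$ and orthogonal to $J^\circ$. Let $T_J\le T$ be generated by the one-parameter subgroups $\varepsilon_t$ with $t\in J^*$ and $\alpha_s^\vee$ with $s\in J^\circ$. We put
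\[
N_J^0:=T_J\ltimes\exp\prod_{\beta\in\Phi_+\setminus\Psi_J}\g_\beta,\qquad N_J:=\langle N_J^0,\ U_{-\alpha_s}\mid s\in J^\circ\rangle .
\]

\begin{lemma}\label{lem:normal}
The group $N_J$ is normal in $P_J$, and $P_J/N_J=P_{J_0}/N_J^0$.
\end{lemma}
\begin{proof}
A root obtained by adding a positive root to an element of $\Phi_+\setminus\Psi_J$ lies again in this set. The torus $T_J$ centralises $\g_\beta$ for $\beta\in\Psi_J$. Hence $N_J^0$ is normal in $B$. Each $r\in J_0$ permutes $\Psi_J\setminus\{\alpha_r\}$, and therefore also $\Phi_+\setminus\Psi_J$. It fixes $T_J$ pointwise. So $N_J^0$ is normal in $P_{J_0}$, which settles the tame case.

Let $J$ be spherical and $s\in J^\circ$. Then $s$ is an isolated node of $J$ in the diagram of $A$. So $\langle U_{\alpha_s},U_{-\alpha_s}\rangle$ is normal in the Levi subgroup of $P_J$. It meets $B$ in a subgroup of $N_J^0$. For $\beta\in\Psi_J$ neither $\beta+\alpha_s$ nor $\beta-\alpha_s$ is a root, so it centralises $\g_\beta$. The claim now follows from (KM2).
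\end{proof}

We define $\Pi_J:=P_J/N_J$, and we let $B_J=B/N_J^0$ be the image of $B$. We write $\Pi_J/B$ for $\Pi_J/B_J=P_{J_0}/B$, which is a building of type $W_{J_0}$. For $J'\subseteq J$ we have $N_{J'}\le N_J$, hence a homomorphism $\Pi_{J'}\to\Pi_J$ which we suppress from the notation. A subscript $\{s\}$ is shortened to $s$.

An element $\tau\exp\xi$ of $B$ has the \emph{coordinates} $\omega_s(\tau)$, $\eta_s(\tau)$ and $\xi_\beta$. Passing to $B_J$ amounts to forgetting some of them. The coordinates which \emph{survive} in $B_J$ are $\omega_s$ for $s\notin J^\circ$, $\eta_s$ for $s\notin J^*$, and $\xi_\beta$ for $\beta\in\Psi_J$.

\begin{lemma}\label{lem:lift}
Let $D$ be spherical. For distinct $r,r'\in D$ let $b_{rr'}=b_{r'r}^{-1}\in B_{\{r,r'\}}$, and assume that $b_{rr'}b_{r'r''}=b_{rr''}$ in $B_{\{r,r',r''\}}$ for distinct $r,r',r''$. Then there are $b_r\in B$ such that $b_r^{-1}b_{rr'}b_{r'}=1$ in $B_{\{r,r'\}}$ for all $r\neq r'$.
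\end{lemma}
\begin{proof}
For a given coordinate let $\K$ be the simplicial complex of the subsets $J\subseteq D$ such that the coordinate survives in $B_J$. We claim that $\K$ arises from a simplex by deleting the faces which contain one given edge, or by deleting nothing.

This is clear for $\omega_s$ and $\eta_s$. Let $\beta$ be a root with tame support $I$. Then $\K$ arises from the simplex on $D':=\{r\in D\mid I\cup\{r\}\text{ is tame}\}$ by deleting the faces which contain a free pair not orthogonal to $I$. If $D'$ contained two such pairs $E,E'$, then $I\cup E\cup E'$ would contradict (E3). This proves the claim. So $\K$ is empty, contractible or a set of two points, and its first cohomology vanishes for all coefficient groups.

Each torus coordinate of $(b_{rr'})$ is a $K^\times$-valued cocycle on the corresponding complex $\K$, hence a coboundary. After a modification by elements of $T$, all $b_{rr'}$ are therefore unipotent. Suppose that their coordinates of height less than $n$ vanish. Then each coordinate $\xi_\beta$ of height $n$ is a $\g_\beta$-valued cocycle. We remove these cocycles by a modification with elements of $\exp\prod_{\hgt\beta=n}\g_\beta$. The product of the successive modifications converges in $U$.
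\end{proof}

\subsection*{Framings}

Let $\Delta$ be a building of type $(W,S)$. A \emph{framing} of $\Delta$ over $K$ consists of elements $g_J(x,y)\in\Pi_J$, given for all spherical $J$ and all chambers $x,y$ in a common $J$-residue, such that the following hold:
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item $g_J(x,y)g_J(y,z)=g_J(x,z)$.
\item If $J'\subseteq J$ and $x,y$ lie in a common $J'$-residue, then $g_{J'}(x,y)$ maps to $g_J(x,y)$.
\item If $x,y$ are distinct and $s$-adjacent, then $g_s(x,y)\notin B_s$.
\end{enumerate}
We call $g_s(x,y)B\in\PP^1(K)$ the \emph{position} of $y$ at $x$. Distinct chambers of the $s$-panel of $x$ have distinct positions at $x$. The framing is \emph{full} if all points of $\PP^1(K)$ occur as positions, for all $x$ and $s$. A fully framed building is thick.

A map $b:\Delta\to B$ transforms a framing into the \emph{equivalent} framing $b(x)^{-1}g_J(x,y)b(y)$. We call this a \emph{change of frames}. A framing over $K$ is also a framing over every larger field.

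\begin{example}
Let $J$ be spherical. The elements $n_s\in\Pi_J$ with $s\in J$ satisfy the braid relations of $W_J$, because both elements of a free pair in $J$ have trivial image. Hence $n_u\in\Pi_J$ is defined for $u\in W_J$ by any reduced word. The \emph{standard framing} of $W$ is given by $g_J(w^Ju,w^Ju'):=n_u^{-1}n_{u'}$. It is determined by $g_s(w,ws)=n_s$ for $ws>w$.
\end{example}

\begin{lemma}\label{lem:twist}
For each field $K$ there are a field $L\supseteq K$ and a map $b:W\to T(L)$ which preserves the standard framing and satisfies $\alpha_s(b(w))\notin K$ for all $w\in W$ and $s\in S$.
\end{lemma}
\begin{proof}
Let $L$ contain the group algebra $K[z^a\mid a\in\mathbb R]$, and define $b(w)$ by $\chi(b(w)):=z^{\hgt(w*\chi)}$ for $\chi\in\Lambda$. If $\chi$ is trivial on $T_s$, then $s*\chi=s\chi$ by Lemma \ref{lem:star}. Hence $b(w)^{-1}n_sb(ws)=n_s$ in $\Pi_s$. The same lemma gives $\hgt(w*\alpha_s)\ne0$.
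\end{proof}

\section{Framed apartments}

In this section $g$ is a framing of the thin building $W$ over a field $K$. We bring $g$ into standard form by three changes of frames. They deal with the real roots, the torus and the imaginary roots, in this order. We write $\Psi_J^{\im}$ for the set of imaginary roots in $\Psi_J$.

\begin{lemma}\label{lem:real}
After a change of frames we have, for all $w$ and $s$ with $ws>w$,
\[
g_s(w,ws)=n_s\,\tau_s(w)\exp\xi_s(w)\quad\text{with}\quad\tau_s(w)\in T/T_s,\quad\xi_s(w)\in\prod_{\beta\in\Psi_s^{\im}}\g_\beta .
\]
\end{lemma}
\begin{proof}
Let $I$ be tame, $w\in W$ and $v\in W_I$. Multiplying the elements $g_s$ along an $I$-gallery from $w$ to $wv$ gives an element $g_I(w,wv)\in\Pi_I$. It does not depend on the gallery, by (F1), (F2) and the presentation of $W_I$. By (F3) the map $\theta_w:v\mapsto g_I(w,wv)B$ is an isometry from $W_I$ into $P_I/B$. These maps agree on intersections, so $\theta_w$ is defined on the union $V$ of all $W_I$ with $I$ tame. A change of frames replaces $\theta_w$ by $b(w)^{-1}\theta_w$. We show that it can be chosen so that $\theta_w(v)=vB$ for all $v\in V$. This is a variant of the usual argument for moving one apartment to another by root elations.

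Fix $w$, write $\theta=\theta_w$ and put $Z:=\{v\in V\mid\theta(v)=vB\}$. Then $1\in Z$, and each $Z\cap W_I$ is convex. Choose $v\in V\setminus Z$ of minimal length. Let $v\in W_I$ with $I$ tame, write $v=v's$ with $v'<v$, and put $\alpha:=v'\alpha_s$. By (KM3) there is $u\in U_\alpha$ with $u\theta(v)=vB$.

We claim that $y^{-1}\alpha>0$ for all $y\in Z$. Suppose that $y\in Z\cap W_{I'}$ with $I'$ tame and $y^{-1}\alpha<0$. Then $\supp\alpha\subseteq I\cap I'$. The projection $y'$ of $y$ to $W_{I\cap I'}$ satisfies $y'\le y$, so $y'\in Z$. It also satisfies $y'^{-1}\alpha<0$. Hence $v$ lies on a minimal gallery from $v'$ to $y'$ in $W_I$. So $v\in Z$, a contradiction.

By the claim, $u$ fixes $yB$ for all $y\in Z$. Replacing $\theta$ by $u\theta$ therefore enlarges $Z$ by $v$. We repeat this step. No root is used twice, again by the claim. So the product of the elements $u$ converges in $U$, and its limit carries $\theta(v)$ to $vB$ for every $v\in V$.

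After this change of frames we have $g_s(w,ws)\,vB=svB$ whenever $s\in I$, $v\in W_I$ and $I$ is tame. Thus $n_s^{-1}g_s(w,ws)$ lies in $B_s$ and fixes all these chambers $vB$. If $\beta\in\Psi_s$ is real, then $\supp\beta\cup\{s\}$ is tame. Taking for $v$ the reflection in $\beta$, we see from (KM3) that the $\beta$-coordinate vanishes.
\end{proof}

\begin{lemma}\label{lem:torus}
After a further change of frames with values in $T$ we have $\tau_s(w)=1$ whenever $ws>w$.
\end{lemma}
\begin{proof}
Suppose that $\tau_s(v)=1$ whenever $v<vs$ and $\ell(vs)\le n$. Let $\ell(w)=n+1$, and put $\tau_r:=\tau_r(wr)$ for $r\in D(w)$. For distinct $r,r'\in D(w)$ we multiply along the two minimal galleries from $w^{\{r,r'\}}$ to $w$ and discard the factors belonging to imaginary roots. This gives
\[
\tau_r\equiv\tau_{r'}\pmod{T_{\{r,r'\}}}.
\]
So $\tau_r$ and $\tau_{r'}$ agree in all coordinates in which both are defined, with one possible exception: if $\{r,r'\}$ is free, they may differ in $\omega_r$ and $\omega_{r'}$. If $D(w)$ contains a third element, then comparison with that element shows that they agree there as well.

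It remains to consider the case where $D(w)=\{s,t\}$ is a free pair. Put $v:=ws$ and change the frame at $v$ by $\varepsilon_s(z)$, where $z\in K^\times$. We have $D(v)=\{t\}$ by Lemma \ref{lem:descent}, and $\varepsilon_s(z)\in T_t$. Hence the induction hypothesis is preserved. Now $\varepsilon_s(z)$ is fixed by all $r\ne s$, and $s$ maps it to $\varepsilon_s(z)\alpha_s^\vee(z)^{-1}$. So the change multiplies $\omega_s(\tau_s(v))$ by $z$, and it affects no other $\omega$-coordinate of any $\tau_r(v)$. We choose $z$ so that $\omega_s(\tau_s)=\omega_s(\tau_t)$. Such changes for different pairs $(w,s)$ do not interfere with each other, and we make all of them.

For each $w$ of length $n+1$ the elements $\tau_r$ now have a common lift $\tau\in T$. We change the frame at $w$ by $\tau^{-1}$, which completes the induction step. Each frame is changed in at most two steps, so the process defines a change of frames on $W$.
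\end{proof}

For the last step we introduce a $2$-complex $\Gamma$. Its vertices are the pairs $(w,\beta)$ with $w\in W$ and $\beta\in\Psi_\emptyset^{\im}$. If $\beta\in\Psi_s^{\im}$, then $(w,\beta)$ and $(ws,s\beta)$ are joined by an edge of type $s$. If $m_{st}<\infty$ and $\beta\in\Psi_{\{s,t\}}^{\im}$, then the path of type $(st)^{m_{st}}$ starting at $(w,\beta)$ exists and is closed. We fill it with a $2$-cell.

\begin{lemma}\label{lem:sc}
Every component of $\Gamma$ is simply connected.
\end{lemma}
\begin{proof}
The type of a closed path represents $1\in W$. By the solution of the word problem it suffices to show that a path of type $sts\cdots$ and of length $m:=m_{st}$ lies on the boundary of a $2$-cell. Let $\beta_0,\dots,\beta_m$ be the roots along such a path. Then $\beta_1,\dots,\beta_{m-1}\in\Psi_s\cap\Psi_t$. If $\{s,t\}$ is not free, this intersection is $\Psi_{\{s,t\}}$ and we are done.

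Let $\{s,t\}$ be free. Then $m\ge4$, and the supports of $\beta_1$, $\beta_2=t\beta_1$ and $\beta_3=s\beta_2$ contain neither $s$ nor $t$. Hence these three roots are equal, and they vanish on $\alpha_s^\vee$ and $\alpha_t^\vee$. Their support forms no free pair with $s$ or $t$, so it is orthogonal to $\{s,t\}$. Thus $\beta_0=\beta_1\in\Psi_{\{s,t\}}$.
\end{proof}

\begin{theorem}\label{thm:apartment}
Every framing of $W$ is equivalent to the standard framing.
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:real} and \ref{lem:torus} we may assume that $g_s(w,ws)=n_s\exp\xi_s(w)$ for $ws>w$. For a vertex of $\Gamma$ put $h(w,\beta):=\hgt(w*\beta)$. This function is additive in $\beta$, and it is constant on the components of $\Gamma$ by Lemma \ref{lem:star}.

Let $I=\supp\beta$ and $w=w^Iu$. As $\beta$ is imaginary, $u*\beta=u\beta$ is a positive root with support in $I$. Lemma \ref{lem:star} gives $h(w,\beta)\ge\hgt(u\beta)\ge1$. In particular, for fixed $w$ and $n$ there are only finitely many $\beta$ with $h(w,\beta)\le n$.

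The spaces $\g_\beta$ form a local system on $\Gamma$, where the edges act by $\Ad(n_s)^{\pm1}$ as in the standard framing. For $ws>w$ we assign the component $\xi_s(w)_\beta$ to the edge of type $s$ ending at $(ws,\beta)$. This defines a $1$-cochain. Suppose that it vanishes on the part of $\Gamma$ where $h<n$. A commutator of terms with $h\ge n$ and $h\ge1$ has $h\ge n+1$. Hence the relations (F1) in the groups $\Pi_{\{s,t\}}$ say that the cochain is a cocycle on the part where $n\le h<n+1$. By Lemma \ref{lem:sc} there is a $0$-cochain $\zeta$ on this part with
\[
\xi_s(w)_\beta+\zeta(ws,\beta)-\Ad(n_s)^{-1}\zeta(w,s\beta)=0 .
\]
After the change of frames $b(w):=\exp\sum_\beta\zeta(w,\beta)$ the cochain vanishes where $h<n+1$. We start with $n=1$ and iterate. By the finiteness noted above, the product of these changes converges at each $w$. In the limit all $\xi_s(w)$ vanish.
\end{proof}

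\section{Gluing framed buildings}\label{sec:glue}

\begin{theorem}\label{thm:glue}
Let $\Delta_1,\Delta_2$ be buildings of type $(W,S)$ which are framed over a field $L$ and have cardinality less than $|L|$. Assume that $\Delta_0:=\Delta_1\cap\Delta_2$ is a sub-building of both, on which the framings agree, and that
\begin{enumerate}[label=\textup{(G)},leftmargin=*]
\item if $y\in\Delta_0$ and $x_i\in\Delta_i\setminus\Delta_0$ is $s$-adjacent to $y$ for $i=1,2$, then $x_1$ and $x_2$ have different positions at $y$.
\end{enumerate}
Then $\Delta_1$ and $\Delta_2$ are framed sub-buildings of a building which is fully framed over $L$.
\end{theorem}
\begin{proof}
Fix $c\in\Delta_0$ and put $X:=\Delta_1\cup\Delta_2$. Let $X_w$ be the set of chambers of $X$ at distance $w$ from $c$. For $x\in X_w$ and $v\le w$ let $x_v$ be the chamber of $X_v$ on a minimal gallery from $c$ to $x$.

By induction on $\ell(w)$ we construct sets $C_w\supseteq X_w$, starting with $C_1=\{c\}$. They come with maps $C_w\to C_v$, $x\mapsto x_v$, for $v\le w$, which satisfy $(x_v)_u=x_u$. For $x\in C_w$ we write $x^J:=x_{w^J}$. The \emph{$J$-residues} are the fibres of $x\mapsto x^J$. At the same time we construct elements $g_J(x,y)$ satisfying (F1) and (F2). All these data extend the given ones on $X$, and they satisfy the following:
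\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item If $s\in D(w)$ and $y\in C_{ws}$, then $x\mapsto g_s(y,x)B$ is a bijection from $\{x\in C_w\mid x^s=y\}$ onto $P_s/B\setminus\{B\}$.
\item If $s,t\in D(w)$ are distinct and $x\in C_w$, then the $\{s,t\}$-residue of $x$ is a generalised $m_{st}$-gon.
\end{enumerate}
Let $w\ne1$, and call the chambers belonging to shorter elements \emph{old}. Put $D:=D(w)$ and $e:=w^D$. Fix $d\in C_e$, and let $Q'$ be the set of old chambers $z$ with $z^D=d$.

\smallskip\noindent
\emph{Step 1: the new chambers.} We identify $Q'$ with the set of chambers not opposite $d$ in a spherical building $Q$ of type $W_D$.

Suppose first that $D$ is a free pair, with label $m$. If $d\in X$, let $Y$ be the union of the $D$-residues of $d$ in those $\Delta_i$ which contain $d$. Otherwise let $Y:=\{d\}$. The graph $Y$ has girth at least $2m$. Indeed, a cycle which lies in neither polygon contains, for $i=1,2$, a path in $\Delta_i\setminus\Delta_0$ whose ends are panels of $\Delta_0$. These two paths have length at least $m$, since $\Delta_0$ is convex. By Lemma \ref{lem:free} we embed $Y$ in a generalised $m$-gon $Q$ with all valencies $|L|$. The chambers of $Q$ not opposite $d$ form a tree. By (I1), $Q'$ is a tree of the same shape. As $|Y|<|L|$, we can choose, level by level, an isomorphism of these trees which is the identity on $Y\cap Q'$.

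In all other cases let $E_1,\dots,E_k$ be the free pairs in $D$, where $k=0$ is allowed. The $E_i$-residue $R_i$ of $d$ consists of old chambers, and it is a polygon by (I2). We put
\[
Q:=R_1\times\dots\times R_k\times\Pi_D/B .
\]
Let $z\in Q'\cap C_{eu}$, and let $u_i$ be the component of $u$ in $W_{E_i}$. We assign to $z$ the chamber of $Q$ with components $z_i:=z_{eu_i}$ and $z_0:=g_D(d,z)B$. This assignment commutes with the maps $z\mapsto z^s$ for $s\in D$, and it is bijective on their fibres. For $s\in D_0$ this follows from (I1). For $s\in E_i$ it follows from (I2), applied to the generalised digons of type $\{r,s\}$ with $r\in D\setminus E_i$. By induction on $\ell(u)$ we obtain the required identification. The same formulas assign a chamber opposite $d$ to each $x\in X_w$ with $x^D=d$.

In both cases we let the chambers of $Q$ opposite $d$ be the elements of $C_w$ over $d$. For such a chamber $x$ and $r\in D$, the chamber $x^r\in Q'$ is defined by $Q$. For $v<w$ we put $x_v:=(x^r)_v$, where $r\in D$ satisfies $v\le wr$. This does not depend on $r$, since $v\le wr$ and $v\le wr'$ imply $v\le w^{\{r,r'\}}$. Now (I2) holds for $w$.

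\smallskip\noindent
\emph{Step 2: their positions.} For each new chamber $x$ and each $r\in D$ we define a point $p_r(x)\in P_r/B\setminus\{B\}$ with three properties. First, $p_r$ is bijective on the new chambers of each $r$-panel. Second, $p_r(x)=g_r(x^r,x)B$ for $x\in X_w$. Third, for distinct $r,r'\in D$ we have
\begin{equation}\label{eq:pos}
p_r(x)=g_{\{r,r'\}}(x^r,x^{r'})\,p_{r'}(x)\quad\text{in }\Pi_{\{r,r'\}}/B .
\end{equation}
Note that distinct chambers of $X_w$ with the same image $x^r$ have distinct positions at $x^r$, by (F3) and (G).

If $D$ is a free pair, then \eqref{eq:pos} is vacuous, because $\Pi_D/B$ is a point. As $|X|<|L|$, we can choose bijections $p_r$ extending the given positions.

In the other cases we proceed as follows. For $r\in D_0$ put $D_r:=D$ and $Z_r:=\Pi_D/B$. If $r$ lies in a free pair $E_i$, let $D_r$ be $D$ without the partner of $r$, and put $Z_r:=P_r/B$. In both cases $Z_r$ is a direct factor of $\Pi_{D_r}/B$, on which $\Pi_{D_r}$ acts. For $y,z\in Q'$ in a common $D_r$-residue let $q_r(y,z)\in Z_r$ be the component of $g_{D_r}(y,z)B$.

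This point depends only on $y$ and on the component of $z$ in the factor of $Q$ to which $r$ belongs. Explicitly, it is $g_D(y,d)z_0$ if $r\in D_0$, and it is $q_r(y,z_i)$ if $r\in E_i$. These formulas define $q_r(y,z)$ for new chambers $z$ as well, and we always have $q_r(y,z)=g_{D_r}(y,y')q_r(y',z)$. We put
\[
p_r(x):=q_r(x^r,x).
\]
The first two properties follow from the definition and from (I1) for $R_i$.

For $r,r'\in D_0$ equation \eqref{eq:pos} holds because $\Pi_{\{r,r'\}}/B$ embeds in $\Pi_D/B$. For a free pair it is vacuous. If $r,r'$ belong to different factors of $Q$, then $\Pi_{\{r,r'\}}/B=P_r/B\times P_{r'}/B$. The right hand side of \eqref{eq:pos} then has the components
\[
q_r(x^r,x^{r'})=q_r(x^r,x)=p_r(x)\qquad\text{and}\qquad q_{r'}(x^r,x)=q_{r'}(x^r,x^r)=B,
\]
as required. Finally, a chamber $x\in X_w$ is determined by $x^r$ and its position there. So the map $X_w\to C_w$ of Step 1 is injective, and we regard it as an inclusion.

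\smallskip\noindent
\emph{Step 3: their frames.} For each new chamber $x$ we need representatives $y_r\in\Pi_r$ of the cosets $p_r(x)$, $r\in D$, such that
\begin{equation}\label{eq:frame}
y_r=g_{\{r,r'\}}(x^r,x^{r'})\,y_{r'}\quad\text{in }\Pi_{\{r,r'\}}\text{ for }r\ne r'.
\end{equation}
If $x\in X_w$, we take $y_r:=g_r(x^r,x)$. Otherwise we start with arbitrary representatives. By \eqref{eq:pos} the elements $b_{rr'}:=y_r^{-1}g_{\{r,r'\}}(x^r,x^{r'})y_{r'}$ lie in $B_{\{r,r'\}}$. By (F1) and (F2) for old chambers they satisfy the hypothesis of Lemma \ref{lem:lift}. Replacing $y_r$ by $y_rb_r$ gives \eqref{eq:frame}.

Let $J$ be spherical. If $J\cap D=\emptyset$, then $x^J=x$ and we put $g_J(x^J,x):=1$. Otherwise we put $g_J(x^J,x):=g_J(x^J,x^r)y_r$ with $r\in J\cap D$. By \eqref{eq:frame} this is independent of $r$. The remaining values of $g_J$ are determined by (F1). To check (F2) for the pair $(x^{J'},x)$ we may assume that $J'$ meets $D$, and we choose $r\in J'\cap D$. Condition (I1) holds by Step 2. This completes the induction.

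\smallskip\noindent
\emph{Step 4: the building.} The disjoint union $C$ of the sets $C_w$ is a connected chamber system. Its rank $2$ residues of spherical type are generalised polygons by (I2). The other rank $2$ residues are trees without leaves, by construction. A gallery of reduced type $(s_1,\dots,s_n)$ starting at $c$ ends in $C_{s_1\cdots s_n}$. So $C$ is a building by Theorem \ref{thm:facts}(b). Its framing satisfies (F3) and is full by (I1). The inclusions $\Delta_i\to C$ preserve adjacency, so they are isometries.
\end{proof}

Let $\Delta$ and $\Delta'$ be framed over $K$ and $K'$. An isometry $\varphi:\Delta\to\Delta'$ is an \emph{embedding} if, for some field homomorphism $K\to K'$, the framing of $\Delta$ becomes equivalent over $K'$ to the framing pulled back from $\Delta'$. Compositions of embeddings are embeddings. We call $\Delta'$ an \emph{extension} of $\Delta$ if $K\subseteq K'$ and $\Delta$ is a framed sub-building of $\Delta'$. The union of a chain of fully framed extensions is fully framed.

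We equip $W$ with its standard framing over $\overline{\mathbb Q}$. By Theorem \ref{thm:apartment}, \emph{every} isometry from $W$ into a framed building is an embedding.

\begin{corollary}\label{cor:amalgam}
Let $\Delta_1,\Delta_2$ be fully framed. Let $\Delta_0$ be fully framed or equal to $W$, and let $\varphi_i:\Delta_0\to\Delta_i$ be embeddings. Then there are a fully framed extension $\Delta$ of $\Delta_1$ and an embedding $\psi:\Delta_2\to\Delta$ with $\psi\varphi_2=\varphi_1$.
\end{corollary}
\begin{proof}
Let $K_i$ be the field of $\Delta_i$. After a change of frames we may assume that $\Delta_1$ and $\Delta_2$ are extensions of $\Delta_0$ with $\Delta_1\cap\Delta_2=\Delta_0$. The change on $\Delta_1$ can be undone at the end. As $K_0$ is algebraically closed, $K_1\otimes_{K_0}K_2$ is a domain. So $K_1$ and $K_2$ lie in a field $K$ with $K_1\cap K_2=K_0$.

If $\Delta_0$ is fully framed, then the positions in (G) lie in $\PP^1(K_1)\setminus\PP^1(K_0)$ and $\PP^1(K_2)\setminus\PP^1(K_0)$, respectively. Hence (G) holds.

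If $\Delta_0=W$, then these positions lie in $K^\times$. We choose $L$ and $b$ as in Lemma \ref{lem:twist}, extend $b$ by $1$ to $\Delta_2$, and apply this change of frames to $\Delta_2$. The framing of $W$ is unchanged. The positions of the chambers of $\Delta_2\setminus W$ at chambers of $W$ are multiplied by elements outside $K$. Hence (G) holds in this case too.

We now apply Theorem \ref{thm:glue} over a sufficiently large field.
\end{proof}

\section{Main results}

\begin{theorem}\label{thm:main}
If $(W,S)$ has an admissible set of free pairs, then it is the Weyl group of a Tits system.
\end{theorem}
\begin{proof}
Theorem \ref{thm:glue} with $\Delta_0=\Delta_1=\Delta_2=W$ and $L=\mathbb C$ gives a fully framed building $\Delta^0\supseteq W$. We construct a chain of fully framed extensions $\Delta^0\subseteq\Delta^1\subseteq\cdots$ with the following property. If $\varphi,\varphi'$ are two embeddings of $W$ into $\Delta^n$, or two embeddings of $\Delta^{n-1}$ into $\Delta^n$, then there is an embedding $\psi:\Delta^n\to\Delta^{n+1}$ with $\psi\varphi=\varphi'$. To obtain $\Delta^{n+1}$ we well-order the set of these pairs, apply Corollary \ref{cor:amalgam} to each pair in turn, and take unions at limit ordinals. The union $\Delta$ of the chain is a thick building.

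Let $\varphi,\varphi':W\to\Delta^n$ be isometries. They are embeddings by Theorem \ref{thm:apartment}. So there is an embedding $\psi_0:\Delta^n\to\Delta^{n+1}$ with $\psi_0\varphi=\varphi'$. Inductively we find embeddings $\psi_i:\Delta^{n+i}\to\Delta^{n+i+1}$ such that $\psi_{i+1}\psi_i$ is the inclusion. Then $\psi_{i+2}$ extends $\psi_i$. Hence $\bigcup_i\psi_{2i}$ and $\bigcup_i\psi_{2i+1}$ are mutually inverse automorphisms of $\Delta$, and the first one carries $\varphi$ to $\varphi'$.

It follows that the stabiliser of the apartment $W$ in $\Aut(\Delta)$ is transitive on $W$. Any two chambers lie in an apartment of some $\Delta^n$, and this apartment is a translate of $W$. The claim follows from Theorem \ref{thm:facts}(c).
\end{proof}

\begin{corollary}\label{cor:main}
A Coxeter system of finite rank without bridges is the Weyl group of a Tits system if and only if no subset of $S$ is of type $H_3$.
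\end{corollary}
\begin{proof}
Residues of thick buildings are thick, so the condition is necessary by Theorem \ref{thm:facts}. Conversely, let $\E$ consist of the pairs with $m_{st}\notin\{2,3,4,6\}$. Then (E1) holds. The irreducible spherical diagrams of rank $3$ are $A_3$, $B_3$ and $H_3$, so (E2) holds. A subset violating (E3) would be a bridge. Hence Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:classes}
The conclusion of Corollary \ref{cor:main} holds in each of the cases \textup{(a)--(d)} of Corollary B.
\end{corollary}
\begin{proof}
A bridge has at least $5$ elements and contains a spherical subset with $4$ elements. It is $2$-spherical but not spherical. So there are no bridges in the cases (a), (b) and (c).

In case (d) let $\E$ consist of all pairs with $m_{st}\ge4$. There is no irreducible spherical subset of rank $3$, so (E2) holds. Every edge of the diagram is free. Hence a subset with exactly two free pairs, orthogonal to each other, is reducible. Thus $\E$ is admissible, and Theorem \ref{thm:main} applies.
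\end{proof}

\end{document}
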